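# A short proof of the Li–Wang–Xu bounds for the unadjusted Langevin algorithm with Hölder drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wang and Xu bounded the total variation and Wasserstein errors of the decreasing-step Euler scheme for a partially dissipative drift of class $C^\alpha$, $0<\alpha\le2$. We give a short proof of their theorem that treats all the distances at once. It estimates only the first derivative of the semigroup and the second moment of the scheme. For $\alpha>1$, the extra accuracy comes from a one-line recursion for an integration-by-parts weight. The proof also improves the dimension factor from $d^{3/2}$ to $d^{\alpha/2}$.

## 1. The theorem

Let $B$ be a Brownian motion in $\mathbb R^d$ with filtration $(\mathcal F_t)$. Let $t_0=0$ and $t_k=\eta_1+\dots+\eta_k$. The diffusion and its Euler scheme, both started at $x$, are
$$dX_t=b(X_t)\,dt+\sigma\,dB_t,\qquad dY_t=b(Y_{\underline t})\,dt+\sigma\,dB_t,$$
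where $\underline t=t_{k-1}$ for $t\in(t_{k-1},t_k]$. We write $a=\sigma\sigma^{\mathsf T}$, $\nabla b$ for the Jacobian, and $\|\cdot\|$ for the operator norm. The assumptions are those of [LWX].

**(A0)** The steps $\eta_k>0$ are non-increasing, $\eta_k\to0$, and $\sum_k\eta_k=\infty$.

**(A1)** We have $\alpha\in(0,2]$, $\|\sigma\|\vee\|\sigma^{-1}\|\le K_1$, and
$$\langle b(y)-b(z),y-z\rangle\le K_1-K_2|y-z|^2. \tag{1}$$
If $\alpha\le1$, then $|b(y)-b(z)|\le K_1(|y-z|+|y-z|^\alpha)$. If $\alpha>1$, then $\|\nabla b\|\le K_1$ and $\|\nabla b(y)-\nabla b(z)\|\le K_1|y-z|^{\alpha-1}$.

In both cases $b$ is uniformly continuous and
$$|b(y)-b(z)|\le K_1(1+2|y-z|). \tag{2}$$
It is classical that the SDE is well posed and has a unique invariant probability measure $\mu$. For $p\in[0,1]$, let $W_p(\nu,\nu')$ be the infimum of $\mathbb E[1_{\{U\ne U'\}}|U-U'|^p]$ over $U\sim\nu$, $U'\sim\nu'$. Thus $W_0$ is the total variation distance. Put
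$$\mathcal E_p(n)=W_p(\mathcal L(X_{t_n}),\mathcal L(Y_{t_n}))+W_p(\mu,\mathcal L(Y_{t_n})).$$

In Sections 1–5, $C$ denotes constants depending only on $K_1,K_2,\alpha$ and the sequence $(\eta_k)$.

**Theorem 1.** *Assume (A0) and (A1), and let $M=\sqrt d+|b(x)|$. There is $c=c(K_1,K_2)>0$ such that, for all $n\ge1$ and $p\in[0,1]$,*
$$\mathcal E_p(n)\le C\,M^{\alpha\vee1}\,\delta_n,\qquad \delta_n:=\max_{1\le k\le n}e^{-c(t_n-t_k)}\eta_k^{\alpha/2}.$$

This contains every assertion of the main theorem of [LWX, Section 2.1], which we now state. Set $\iota=1_{\{\alpha>1\}}$, $c_2=c/2$, and
$$S_n=\sum_{k=1}^{n-1}e^{-c_2(t_n-t_k)}\eta_k^{1+\alpha/2},\qquad 
S_n'=\sum_{k=1}^{n-1}\frac{e^{-c_2(t_n-t_k)}}{\sqrt{t_n-t_k}}\,\eta_k^{1+\alpha/2}+\eta_n^{(1+(\alpha\wedge1))/2}.$$

**Corollary 2 (Li–Wang–Xu).** *There is $c_1=c_1(K_1,K_2,\alpha,(\eta_k),|b(0)|)$ such that, for $n\ge2$,*
$$\begin{aligned}
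\mathcal E_1(n)&\le c_1d^{1/2+\iota}(1+|x|^{1+\iota})\,S_n,\\
\mathcal E_0(n)&\le c_1d^{1/2+\iota}(1+|x|^{1+\iota})\,S_n',\\
\mathcal E_p(n)&\le c_1d^{1+p/2+\iota}(1+|x|^{1+\iota})\,S_n'\qquad(0<p<1).
\end{aligned}$$
*If $\eta_k=\theta/k$ with $\theta>\alpha/(2c_2)$, then*
$$\mathcal E_0(n)+\mathcal E_1(n)\le c_1d^{1/2+\iota}(1+|x|^{1+\iota})\,n^{-\alpha/2}.$$

The statement in [LWX] does not display the dependence on $|b(0)|$, nor the factor in $x$ in the last bound. Both enter the proof there, and neither dependence can be removed. Indeed, $b(y)=v-y$ and $\sigma=I$ satisfy (A1) with $K_1=K_2=1$ for every $v$. Comparing means gives $\mathcal E_1(n)\ge W_1(\mathcal L(X_{t_n}),\mu)\ge|v-x|e^{-t_n}$.

### Previous work

Durmus and Moulines [DM] treated strongly convex potentials. Pagès and Panloup [PP] obtained first-order bounds without convexity, for additive noise and $b\in C^3$.

The only proof of Corollary 2 that I know is the original one. It combines a telescoping sum of transition kernels and the gradient estimates of [E, PrW] with five further ingredients:

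1. Hessian bounds for the semigroup, from the Bismut–Elworthy–Li formula, the second variation of the flow, and a perturbation argument when $\alpha<2$.
2. Fourth-moment bounds for the one-step strong error.
3. Bounds for the Malliavin derivative of that error, followed by Malliavin integration by parts.
4. Girsanov's theorem, an exponential moment bound and Pinsker's inequality for the last step.
5. An interpolation inequality for $0<p<1$.

Another line of work conditions the drift error on the *current* position of the scheme, and we borrow this idea. Alfonsi, Jourdain and Kohatsu-Higa [AJK] use it with Malliavin calculus, on a finite horizon and for $C^2$ coefficients. Mou, Flammarion, Wainwright and Bartlett [MFWB] use it with a time-averaged Fisher information bound, for Lipschitz $\nabla b$ and an initial density. L. Li and Y. Wang [LW] obtain bounds uniform in time, for gradient drifts with Lipschitz Jacobian, under a log-Sobolev inequality and a warm start.

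By a different method, Pedrotti and Whalley [PeW] recently proved a first-order $W_2$ bias bound for strongly log-concave targets, with no bound on third derivatives. None of these results covers (A1).

### What is new

The proof below needs none of the ingredients 1–5. Their main replacement is the recursion (9), which bounds the Fisher information of the scheme uniformly in time. We also prove the gradient estimate rather than quote it. Beyond basic stochastic calculus, we use only Kantorovich duality and the backward Kolmogorov equation for smooth coefficients.

That a Lipschitz drift suffices for Fisher information bounds is known from shift arguments; see [W], [AC] and [JKYY, Lemma D.2]. The Malliavin direction in [LWX] is also of that type. Our recursion instead averages two integration-by-parts formulas, as in Blachman's proof of Stam's inequality [B].

Theorem 1 is also stronger than Corollary 2. Its dimension factor is $d^{(\alpha\vee1)/2}$ for every $p\in[0,1]$, and it has no singular weight in total variation.

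## 2. Two standard estimates

**Lemma 3 (second moments).** *We have $\sup_k\mathbb E|b(Y_{t_k})|^2\le CM^2$ and $\int|y-x|^2\mu(dy)\le CM^2$.*

*Proof.* Let $V(y)=|y-x|^2$. By (1), (2) and Young's inequality,
$$2\langle y-x,b(y)\rangle+\operatorname{tr}a\le-K_2V(y)+CM^2,\qquad |b(y)|^2\le C(V(y)+M^2). \tag{3}$$
Put $m_k=\mathbb EV(Y_{t_k})$, so that $m_0=0$. Expanding the square gives
$$m_k\le(1-K_2\eta_k+C\eta_k^2)\,m_{k-1}+C\eta_kM^2.$$
From some index on, $C\eta_k^2\le K_2\eta_k/2\le1$, and then $m_k\le\max\{m_{k-1},2CM^2/K_2\}$. The finitely many earlier steps only change the constant. Hence $\sup_km_k\le CM^2$, and (3) gives the first claim.

For the semigroup $P_t$ of $X$, Itô's formula and (3) give $P_tV\le e^{-K_2t}V+CM^2$. By invariance, $\mu(V\wedge N)\le\mu((e^{-K_2t}V)\wedge N)+CM^2$. Let $t\to\infty$ and then $N\to\infty$. ∎

One class of test functions serves for all the distances:
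$$\mathcal T=\{f\in C_b^\infty(\mathbb R^d):\ |f(y)-f(z)|\le1+|y-z|\ \text{ for all }y,z\}.$$
In the dual formula for $W_p$, standard approximation allows us to restrict to $C_b^\infty$ functions. Since $r^p\le1+r$, laws with finite first moments satisfy
$$W_p(\nu,\nu')\le\sup_{f\in\mathcal T}|\nu(f)-\nu'(f)|,\qquad 0\le p\le1. \tag{4}$$

The next lemma is essentially due to Priola–Wang [PrW] and Eberle [E]. It uses the reflection coupling of Lindvall and Rogers [LR].

**Lemma 4 (gradient estimate).** *Let $\tilde P_t$ be the semigroup of the SDE with noise $\sigma\,dB_t$ and a Lipschitz drift satisfying (1) and (2). For $f\in\mathcal T$ and $t>0$,*
$$\operatorname{Lip}(\tilde P_tf)\le g(t):=C(1+t^{-1/2})e^{-2ct},$$
*where $C$ and $c>0$ depend only on $K_1,K_2$.*

*Proof.* Let $\lambda=1/K_1$, so that $a\ge\lambda^2I$. Realize the noise as $\lambda B'+(a-\lambda^2I)^{1/2}B''$, with $B',B''$ independent Brownian motions. Run two solutions from $y$ and $z$ with the same $B''$. For the second, reflect $dB'$ in the hyperplane orthogonal to the difference of the solutions. After their meeting time $\tau$, let them move together.

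Before $\tau$, their distance $r_t$ has martingale part $2\lambda$ times a real Brownian motion. Its drift is at most $A-K_2r_t$, where $A=3K_1+K_2$: use (2) when $r_t\le1$ and (1) when $r_t\ge1$.

Let $\psi_\kappa(r)=1-e^{-\kappa r}$ with $\kappa\ge\kappa_0:=A/\lambda^2$. Before $\tau$, the drift of $\psi_\kappa(r_t)$ is at most
$$(\kappa A-2\lambda^2\kappa^2)e^{-\kappa r_t}\le-\lambda^2\kappa^2e^{-\kappa r_t}. \tag{5}$$

*Mean distance.* Define $N$ by $N\lambda^2\kappa_0^2e^{-2\kappa_0A/K_2}=A$, and let $\Phi(r)=r+N\psi_{\kappa_0}(r)$. The drift of $\Phi(r_t)$ is at most $-K_2r_t/2$. Indeed, if $r_t\le2A/K_2$, the contribution of (5) absorbs $A$; otherwise $A\le K_2r_t/2$. Since $r\le\Phi(r)\le(1+N\kappa_0)r$, we get
$$\mathbb Er_t\le Ce^{-4ct}r_0,\qquad c:=\frac{K_2}{8(1+N\kappa_0)}.$$

*Meeting time.* By (5), for all $t\ge0$,
$$\mathbb E\psi_\kappa(r_t)+\lambda^2\kappa^2\int_0^t\mathbb E[1_{\{s<\tau\}}e^{-\kappa r_s}]\,ds\le\kappa r_0.$$
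Since $1_{\{s<\tau\}}=\psi_\kappa(r_s)+1_{\{s<\tau\}}e^{-\kappa r_s}$, it follows that
$$t\,\mathbb P(\tau>t)\le\int_0^t\mathbb P(\tau>s)\,ds\le t\kappa r_0+\frac{r_0}{\lambda^2\kappa}.$$
Taking $\kappa=\kappa_0+t^{-1/2}$ gives $\mathbb P(\tau>t)\le C(1+t^{-1/2})r_0$. The Markov property at time $t/2$ then gives $\mathbb P(\tau>t)\le C(1+t^{-1/2})\mathbb Er_{t/2}$.

Finally, $|\tilde P_tf(y)-\tilde P_tf(z)|\le\mathbb P(\tau>t)+\mathbb Er_t\le g(t)|y-z|$. ∎

## 3. The drift error given the current position

For $t\in(t_{k-1},t_k]$ write
$$h=t-t_{k-1},\qquad Z=Y_{t_{k-1}},\qquad \xi=\sigma(B_t-B_{t_{k-1}}),$$
so that $Y_t=Z+hb(Z)+\xi$. The increment $\xi$ has size $\sqrt h$. The key point is that its conditional mean given $Y_t$ has size $h$.

**Lemma 5.** *Suppose $b\in C^1$ and $\|\nabla b\|\le K_1$. For $t\ge t_1$,*
$$\mathbb E\big|\mathbb E[\xi\mid Y_t]\big|\le C\sqrt d\,h.$$

*Proof.* Call a square-integrable, $\mathcal F_t$-measurable vector $H$ a *weight at time $t$* if
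$$\mathbb E[\varphi(Y_t)H]=\mathbb E\nabla\varphi(Y_t)\qquad\text{for all }\varphi\in C_b^1(\mathbb R^d).$$
We show by induction on $k$ that every $t\ge t_1$ has a weight $H_t$ with
$$\mathbb E|H_t|^2\le J:=K_1^2\,d\,\max\{\eta_1^{-1},(1+K_1)^2\}.$$

The vector $\xi\sim N(0,ha)$ is independent of $\mathcal F_{t_{k-1}}$. Gaussian integration by parts therefore gives
$$\mathbb E[\varphi(Y_t)\,a^{-1}\xi\mid\mathcal F_{t_{k-1}}]=h\,\mathbb E[\nabla\varphi(Y_t)\mid\mathcal F_{t_{k-1}}]. \tag{6}$$
Also $\mathbb E|a^{-1}\xi|^2=h\operatorname{tr}a^{-1}\le hK_1^2d$. So at $t=t_1$ we may take $H_{t_1}=a^{-1}\xi/\eta_1$.

Now let $k\ge2$, $H=H_{t_{k-1}}$ and $G=\nabla b(Z)^{\mathsf T}$. Apply the defining property of $H$ to the $C_b^1$ function $z\mapsto\varphi(z+hb(z)+w)$, and integrate $w$ against the law of $\xi$. This gives
$$\mathbb E[\varphi(Y_t)H]=\mathbb E[(I+hG)\nabla\varphi(Y_t)]. \tag{7}$$
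Multiplying (6) by $I-G$ and taking expectations gives
$$\mathbb E[\varphi(Y_t)(I-G)a^{-1}\xi]=\mathbb E[(hI-hG)\nabla\varphi(Y_t)]. \tag{8}$$
The right sides of (7) and (8) add up to $(1+h)\mathbb E\nabla\varphi(Y_t)$. Hence
$$H_t:=\frac{H+(I-G)a^{-1}\xi}{1+h} \tag{9}$$
is a weight at time $t$. The two terms in the numerator are orthogonal in $L^2$, because $\mathbb E[\xi\mid\mathcal F_{t_{k-1}}]=0$. Thus
$$\mathbb E|H_t|^2\le\frac{J+hJ}{(1+h)^2}\le J,$$
which completes the induction.

By (6), $\mathbb E[\varphi(Y_t)\xi]=ha\,\mathbb E[\varphi(Y_t)H_t]$ for all $\varphi\in C_b^1$. So $\mathbb E[\xi\mid Y_t]=ha\,\mathbb E[H_t\mid Y_t]$, which is Tweedie's formula. The $L^1$ norm of the right side is at most $hK_1^2\sqrt J$. ∎

**Lemma 6.** *For $t\in(t_{k-1},t_k]$,*
$$\rho(t):=\mathbb E\big|\mathbb E[b(Y_t)-b(Y_{\underline t})\mid Y_t]\big|\le CM^{\alpha\vee1}\eta_k^{\alpha/2}.$$

*Proof.* Recall that $M\ge1$ and $h\le\eta_k\le\eta_1$. Lemma 3 gives
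$$\mathbb E|Y_t-Z|^2\le CM^2\eta_k. \tag{10}$$
If $\alpha\le1$, then by Jensen's inequality
$$\rho(t)\le K_1\mathbb E\big(|Y_t-Z|+|Y_t-Z|^\alpha\big)\le CM\eta_k^{\alpha/2}.$$
If $k=1$, then (2) and (10) give $\rho(t)\le CM$. This suffices, since $C$ may depend on $\eta_1$.

Let $\alpha>1$ and $k\ge2$. Expand $b$ around the *endpoint* $Y_t$:
$$b(Y_t)-b(Z)=\nabla b(Y_t)\,(hb(Z)+\xi)+R,\qquad|R|\le K_1|Y_t-Z|^\alpha.$$
The matrix $\nabla b(Y_t)$ comes out of the conditional expectation. By Lemma 3, Lemma 5 and (10),
$$\rho(t)\le K_1\Big(h\,\mathbb E|b(Z)|+\mathbb E\big|\mathbb E[\xi\mid Y_t]\big|+\mathbb E|Y_t-Z|^\alpha\Big)\le C\big(M\eta_k+M^\alpha\eta_k^{\alpha/2}\big).$$
Since $1<\alpha\le2$, this is at most $CM^\alpha\eta_k^{\alpha/2}$. ∎

## 4. Proof of Theorem 1

We use the backward equation, as in Talay and Tubaro [TT]. Fix $T=t_n$ and $f\in\mathcal T$. To treat both terms of $\mathcal E_p(n)$ together, let $X$ start either at $x$ or from $\mu$.

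Let $b_\varepsilon$ be the convolution of $b$ with a smooth probability density supported in the ball of radius $\varepsilon$. Averaging preserves (1) and (2). By (2), all derivatives of $b_\varepsilon$ of positive order are bounded. By uniform continuity, $\|b-b_\varepsilon\|_\infty\to0$.

Let $P^\varepsilon$ be the semigroup with drift $b_\varepsilon$. Then $u_t=P^\varepsilon_{T-t}f$ is a bounded classical solution, with bounded gradient, of
$$\partial_tu_t+\langle b_\varepsilon,\nabla u_t\rangle+\tfrac12\operatorname{tr}(a\nabla^2u_t)=0,\qquad u_T=f.$$
Lemma 4 gives $\|\nabla u_t\|_\infty\le g(T-t)$, uniformly in $\varepsilon$. Apply Itô's formula to $u_t(Y_t)$ and $u_t(X_t)$. The second derivatives cancel, leaving
$$\begin{aligned}
\mathbb Ef(Y_T)-u_0(x)&=\int_0^T\mathbb E\langle b(Y_{\underline t})-b_\varepsilon(Y_t),\nabla u_t(Y_t)\rangle\,dt,\\
\mathbb Ef(X_T)-\mathbb Eu_0(X_0)&=\int_0^T\mathbb E\langle b(X_t)-b_\varepsilon(X_t),\nabla u_t(X_t)\rangle\,dt.
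\end{aligned}$$
Condition on $Y_t$ in the first integrand, subtract, and let $\varepsilon\to0$. Since $g$ is integrable,
$$|\mathbb Ef(Y_T)-\mathbb Ef(X_T)|\le g(T)\,\mathbb E|X_0-x|+\int_0^Tg(T-t)\,\rho(t)\,dt. \tag{11}$$

We have $T\ge\eta_1$ and $\delta_n\ge e^{-cT}\eta_1^{\alpha/2}$. By Lemma 3, the first term on the right of (11) is therefore at most $CM\delta_n$.

For $t\in(t_{k-1},t_k]$ with $k\le n$, the definition of $\delta_n$ gives $\eta_k^{\alpha/2}\le\delta_ne^{c(T-t)}$. By Lemma 6, the second term is at most
$$CM^{\alpha\vee1}\delta_n\int_0^\infty(1+s^{-1/2})e^{-cs}\,ds\le CM^{\alpha\vee1}\delta_n.$$
Take the supremum over $f\in\mathcal T$ and apply (4). ∎

## 5. Proof of Corollary 2

By (2), $M\le\sqrt d+|b(0)|+K_1(1+2|x|)$. Hence $M^{\alpha\vee1}$ is at most $d^{(1+\iota)/2}(1+|x|^{1+\iota})$ times a constant depending only on $K_1$ and $|b(0)|$. It remains to compare $\delta_n$ with $S_n$, $S'_n$ and $n^{-\alpha/2}$.

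The steps are non-increasing, so for any $\beta,\gamma>0$,
$$\sum_{j=1}^ke^{-\gamma(t_k-t_j)}\eta_j^{1+\beta}\ \ge\ \eta_k^\beta\int_0^{t_k}e^{-\gamma(t_k-s)}\,ds\ \ge\ \frac{1-e^{-\gamma\eta_1}}{\gamma}\,\eta_k^\beta. \tag{12}$$
For $k\le n-1$, take $\beta=\alpha/2$ and $\gamma=c$, and multiply by $e^{-c(t_n-t_k)}$. The remaining term $k=n$ in $\delta_n$ is at most $e^{c\eta_1}$ times the term $k=n-1$. Thus, for $n\ge2$,
$$\delta_n\le C\sum_{j=1}^{n-1}e^{-c(t_n-t_j)}\eta_j^{1+\alpha/2}\le C\min\{S_n,S_n'\}.$$
The last step uses $e^{-cs}\le C\min\{1,s^{-1/2}\}e^{-c_2s}$.

If $\eta_k=\theta/k$, then $t_n-t_k\ge\theta\log\frac{n+1}{k+1}$. The hypothesis on $\theta$ implies $c\theta\ge\alpha/2$, so $e^{-c(t_n-t_k)}\le(2k/n)^{\alpha/2}$. Hence $\delta_n\le(2\theta/n)^{\alpha/2}$. ∎

## Appendix. The uniformly dissipative case

Section 3 of [LWX] contains a separate, easier result for $p>1$, proved by synchronous coupling. Nothing above depends on it. For completeness we prove it by the same coupling, with a regularization that handles $1<p<2$ and $p\ge2$ together.

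Let $dX_t=b_t(X_t)dt+\sigma_t(X_t)dB_t$, and let $Y$ be the scheme with coefficients frozen at $(\underline t,Y_{\underline t})$, both started at $x$. Fix $p>1$ and $\alpha\in(0,1]$. Writing $v=y-z$ and $S=\sigma_t(y)-\sigma_t(z)$, assume (A0), $\|\sigma_t(y)\|\le K_1$, and
$$|b_t(y)-b_s(z)|\le K_1(|v|^\alpha+|v|+|t-s|),\qquad\|\sigma_t(y)-\sigma_s(z)\|_{\rm HS}\le K_1(|v|+|t-s|),$$
$$p\langle b_t(y)-b_t(z),v\rangle+\frac p2\|S\|_{\rm HS}^2+\frac{p(p-2)}2\frac{|S^{\mathsf T}v|^2}{|v|^2}\le-K_2|v|^2. \tag{13}$$
Fix $K'\in(0,K_2)$. Constants may now also depend on $p$ and $K'$. Put
$$M=\sqrt d+|b_0(x)|,\qquad\Delta_n=\max_{1\le k\le n}e^{-K'(t_n-t_k)}\eta_k^{\alpha p/2}.$$

**Proposition 7.** *The SDE is well posed and $\mathbb E|X_{t_n}-Y_{t_n}|^p\le CM^p\Delta_n$. For time-independent coefficients it is exponentially ergodic in the usual distance $W_p$, and $W_p(\mu,\mathcal L(Y_{t_n}))^p\le CM^p\Delta_n$.*

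By (12), $\Delta_n\le C\sum_{k\le n}e^{-K'(t_n-t_k)}\eta_k^{1+\alpha p/2}$. For $\eta_k=\theta/k$, the bound $e^{-K'(t_n-t_k)}\le(2k/n)^{\theta K'}$ gives $\Delta_n\le Cn^{-\min\{\theta K',\alpha p/2\}}$. These are the rates stated in [LWX].

*Proof.* The two terms in (13) involving $S$ have a nonnegative sum. So $\langle b_t(y)-b_t(z),v\rangle\le-\omega|v|^2$ with $\omega=K_2/p$, and well-posedness is classical for such continuous monotone coefficients. Each $b_t$ has a unique zero $z_t$, and $\omega|y-z_t|\le|b_t(y)|$. In particular, $|x-z_0|\le CM$ and $|z_t-z_s|\le C|t-s|$.

*Moments.* Let $q=p\vee2$. We use the standard inequality
$$\|U+N\|_{L^q}^2\le\|U\|_{L^q}^2+(q-1)\|N\|_{L^q}^2\qquad\text{when }\mathbb E[N\mid U]=0.$$
It holds because $s\mapsto\|U+sN\|_{L^q}^2$ has derivative zero at $0$ and, by Hölder's inequality, second derivative at most $2(q-1)\|N\|_{L^q}^2$.

Write $Y_{t_k}-z_{t_k}=U+N$, where $N$ is the noise of step $k$. Then $\|N\|_{L^q}^2\le Cd\eta_k$, and expanding the square gives
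$$|U|^2\le(1-\omega\eta_k+C\eta_k^2)|Y_{t_{k-1}}-z_{t_{k-1}}|^2+C\eta_k.$$
As in Lemma 3, $\|Y_{t_k}-z_{t_k}\|_{L^q}\le CM$ for all $k$. Hence $\|Y_t-Y_{\underline t}\|_{L^q}\le CM\sqrt{\eta_k}$ on $(t_{k-1},t_k]$. On that interval the freezing error
$$R_t=|b_t(Y_t)-b_{\underline t}(Y_{\underline t})|+\|\sigma_t(Y_t)-\sigma_{\underline t}(Y_{\underline t})\|_{\rm HS}$$
therefore satisfies $\|R_t\|_{L^q}\le CM\eta_k^{\alpha/2}$.

*Comparison.* Let $T=t_n$, and define the decreasing function $\varepsilon_t>0$ by $\varepsilon_t^p=M^p\Delta_ne^{K'(T-t)}$. Then $\|R_t\|_{L^q}\le C\varepsilon_t$ for $t\le T$. Put $v=X_t-Y_t$ and $V_t=|v|^2+\varepsilon_t^2$.

Replacing the denominator $|v|^2$ in (13) by $V_t$ changes that term by at most $C\varepsilon_t^2$, since $\|S\|_{\rm HS}\le K_1|v|$. With $K''=(K'+K_2)/2$, Itô's formula thus bounds the drift of $V_t^{p/2}$ by
$$V_t^{p/2-1}\big[-K_2|v|^2+C(|v|R_t+R_t^2+\varepsilon_t^2)\big]\le-K''V_t^{p/2}+C\big(\varepsilon_t^p+\varepsilon_t^{p-q}R_t^q\big).$$
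Here we used Young's inequality and, when $p<2$, the bound $V_t^{p/2-1}\le\varepsilon_t^{p-2}$. Taking expectations and integrating,
$$\mathbb EV_T^{p/2}\le e^{-K''T}\varepsilon_0^p+C\int_0^Te^{-K''(T-t)}\varepsilon_t^p\,dt\le CM^p\Delta_n.$$

*Time-independent coefficients.* Apply the same computation to two solutions, with $R=0$ and a constant $\varepsilon\downarrow0$. It gives $\mathbb E|X_t^y-X_t^z|^p\le e^{-K''t}|y-z|^p$. The drift of $|X_t-z_0|^q$ is at most $-\omega|X_t-z_0|^q+Cd^{q/2}$. So an invariant law $\mu$ exists by the Krylov–Bogoliubov theorem. As in Lemma 3, every invariant law satisfies $\mu(|\cdot-z_0|^q)\le Cd^{q/2}$.

It follows that $W_p(\mathcal L(X_t),\mu)^p\le CM^pe^{-K''t}$, which also shows that $\mu$ is unique. Since $e^{-K''t_n}\le C\Delta_n$, the triangle inequality finishes the proof. ∎

## References

- [AC] J. M. Altschuler, S. Chewi, *Shifted composition II: shift Harnack inequalities and curvature upper bounds*, arXiv:2401.00071.
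- [AJK] A. Alfonsi, B. Jourdain, A. Kohatsu-Higa, *Optimal transport bounds between the time-marginals of a multidimensional diffusion and its Euler scheme*, Electron. J. Probab. 20 (2015), no. 70.
- [B] N. M. Blachman, *The convolution inequality for entropy powers*, IEEE Trans. Inform. Theory 11 (1965), 267–271.
- [DM] A. Durmus, É. Moulines, *High-dimensional Bayesian inference via the unadjusted Langevin algorithm*, Bernoulli 25 (2019), 2854–2882.
- [E] A. Eberle, *Reflection couplings and contraction rates for diffusions*, Probab. Theory Related Fields 166 (2016), 851–886.
- [JKYY] Y. Jiao, L. Kang, J. Z. Yang, J. Ying, *Schrödinger–Föllmer actor–critic: diffusion policy improvement with finite-sample analysis*, arXiv:2609.33239.
- [LR] T. Lindvall, L. C. G. Rogers, *Coupling of multidimensional diffusions by reflection*, Ann. Probab. 14 (1986), 860–872.
- [LW] L. Li, Y. Wang, *A sharp uniform-in-time error estimate for stochastic gradient Langevin dynamics*, arXiv:2207.09304.
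- [LWX] X. Li, F.-Y. Wang, L. Xu, *Unadjusted Langevin algorithms for SDEs with Hölder drift*, arXiv:2310.00232.
- [MFWB] W. Mou, N. Flammarion, M. J. Wainwright, P. L. Bartlett, *Improved bounds for discretization of Langevin diffusions: near-optimal rates without convexity*, Bernoulli 28 (2022), 1577–1601.
- [PeW] F. Pedrotti, P. A. Whalley, *Wasserstein mixing time of the unadjusted Langevin algorithm*, arXiv:2608.02430.
- [PP] G. Pagès, F. Panloup, *Unadjusted Langevin algorithm with multiplicative noise: total variation and Wasserstein bounds*, Ann. Appl. Probab. 33 (2023), 726–779.
- [PrW] E. Priola, F.-Y. Wang, *Gradient estimates for diffusion semigroups with singular coefficients*, J. Funct. Anal. 236 (2006), 244–264.
- [TT] D. Talay, L. Tubaro, *Expansion of the global error for numerical schemes solving stochastic differential equations*, Stochastic Anal. Appl. 8 (1990), 483–509.
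- [W] F.-Y. Wang, *Integration by parts formula and shift Harnack inequality for stochastic equations*, Ann. Probab. 42 (2014), 994–1019.
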